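# String Branchings in Arbitrary Genus and Closed Forms of Generalized Krichever–Novikov Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which generalized Krichever–Novikov algebras have an almost-graded basis with structure constants in closed form, for any genus and any number of punctures. Every almost-graded basis singles out a propagation differential. If its residue divisor is torsion, there is a basis with structure constants linear in the indices. We calculate the cocycle of the $b$–$c$ systems in this basis and degenerate it to the Virasoro cocycle. If the divisor is not torsion, the structure constants cannot be obtained from any finite succession of linear recurrences.

## 1. Introduction

Krichever and Novikov [1] introduced the algebras of meromorphic vector fields with two prescribed poles on a compact Riemann surface (KN algebras). Dick [2] and Schlichenmaier (see [3]) extended the theory to more punctures. The general structure constants are residues of theta function expressions, but special configurations behave much better. After Deck's two-point example [4], Ruffing, Deck and Schlichenmaier [5] treated a torus with the punctures $0,\ 1/2\pm q$. They found structure constants linear in the indices, a cubic cocycle, and a degeneration to the Virasoro algebra.

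Such families later supplied global deformations of the Witt algebra [6]. Explicit presentations and cocycles are also known in genus zero [7] and for hyperelliptic and superelliptic curves [8, 9]. All of these use a special equation of the curve. We give a criterion that is necessary and sufficient for every punctured surface. To our knowledge no necessary condition was known.

Let $X$ be a compact Riemann surface of genus $g$ with Jacobian $J$, and let $S$ be a set of $N\ge2$ points. Denote by $\mathcal O$ and $\mathcal L$ the meromorphic functions and vector fields that are holomorphic outside $S$. A basis $(e_n)_{n\in\mathbb Z}$ of $\mathcal L$ is *almost-graded* if, for some $R$,
$$[e_m,e_n]=\sum_{|r|\le R}C_r(m,n)\,e_{m+n+r}.\tag{1}$$
The usual multi-point bases [3] have this form when their elements are numbered consecutively.

A *residue divisor* is a sum $D=\sum_{P\in S}\alpha_PP$ with nonzero real coefficients satisfying $\sum\alpha_P=0$ and $\sum|\alpha_P|=2$. The points with $\alpha_P>0$ form the set $E$ of in-points, and the others form the set $O$ of out-points. The *propagation differential* $\omega$ of $D$ is the differential of the third kind with residues $\alpha_P$ and imaginary periods. We call $D$ *torsion* if $pD$ is the divisor of a function for some integer $p\ge1$. The least such $p$ is its *order*.

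We use a generous notion of closed form. A *tower* is a finite list of sequences of invertible complex matrices, defined for large $n$, with
$$Y_i(n+1)=M_i\big(Y_1(n),\dots,Y_{i-1}(n)\big)\,Y_i(n),\qquad i=1,\dots,\ell.\tag{2}$$
Here $M_1$ is constant, and each $M_i$ is a matrix of rational functions that is regular and invertible at the points in question. A sequence is *iterated holonomic* if for large $n$ it equals $u(Y_1(n),\dots,Y_\ell(n))$, for some tower and some rational function $u$ regular at these points.

These sequences form a ring stable under shifts. It contains $n$, $c^n$, $n!$, $c^{n^2}$ and all solutions of linear recurrences with polynomial coefficients. It is closed under partial sums, and under partial products and reciprocals of nonvanishing sequences.

**Theorem.**

*(a) For every almost-graded basis there is a unique residue divisor $D$, its type, such that $\operatorname{div}e_n-nD$ is bounded in the norm $\|\sum a_QQ\|=\sum|a_Q|$.*

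*(b) For a residue divisor $D$ the following are equivalent.*

1. *$D$ is torsion.*
2. *Some almost-graded basis of type $D$ has $C_r(m,n)=(n-m)a^r_{mn}+b^r_{mn}$, where $a^r_{mn}$ and $b^r_{mn}$ are periodic in $m$ and $n$.*
3. *For some almost-graded basis of type $D$, every sequence $n\mapsto C_r(m,n)$ is iterated holonomic.*

*The least possible common period in 2 is the order of $D$.*

*(c) If $D$ is torsion, the basis in 2 can be chosen so that the $b$–$c$ cocycle of every integer weight is the cubic expression (14). The centrally extended algebra then lies in a polynomial family whose special member consists of $\#E$ Virasoro algebras with their centres identified.*

Section 2 proves (a), Sections 3–5 treat the torsion case, and Section 6 proves the converse. The algebra of [5] is the case of genus one and order two. Its cocycle needs a correction, which we give in Section 5.

## 2. The propagation differential of an almost-graded basis

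Fix a basis with (1). Call an operator on $\mathcal L$ *banded* if it changes the indices by a bounded amount. Every $\operatorname{ad}x$ is banded. We first recover multiplication by functions from the bracket. Identities of this kind are familiar from the work of Razmyslov and of Billig and Futorny [10].

**Proposition 1.** *Multiplication by any $\psi\in\mathcal O$ is a finite linear combination of operators $\operatorname{ad}e_i\operatorname{ad}e_j$. In particular it is banded.*

*Proof.* On a curve $y(u)x=x(u)y$ for $x,y\in\mathcal L$ and $u\in\mathcal O$. Hence
$$\operatorname{ad}(ux)=u\operatorname{ad}x-x(u).\tag{3}$$
Expanding with (3) gives
$$\operatorname{ad}(u^2x)\operatorname{ad}x+\operatorname{ad}x\operatorname{ad}(u^2x)-2\big(\operatorname{ad}(ux)\big)^2=-4\,x(u)^2 .$$
By polarization in $x$, the span of the functions $x(u)^2$ contains $x(u)\cdot(\psi x)(u)=\psi\,x(u)^2$. It is therefore an ideal. It has no common zero on the affine curve $X\setminus S$, so it equals $\mathcal O$. ∎

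Choose a nonconstant $\varphi\in\mathcal O$ and put $\varphi_n=e_n(\varphi)$. The $\varphi_n$ are a basis of a nonzero ideal $\Phi$ of $\mathcal O$. Let $\Phi[a,b]$ be the span of $\varphi_a,\dots,\varphi_b$.

By (3) we have $\varphi_me_n=\varphi[e_m,e_n]-[\varphi e_m,e_n]$. Proposition 1 therefore yields an integer $R_1\ge R$, independent of $m$ and $n$, with
$$\varphi_me_n\in\operatorname{span}\{e_l:|l-m-n|\le R_1\},\qquad \varphi_m\varphi_n\in\Phi[m+n-R_1,\,m+n+R_1].\tag{4}$$
The second statement follows by applying the first to $\varphi$.

**Proposition 2.** *There is a unique residue divisor $D$ with $\|\operatorname{div}e_n-nD\|$ bounded.*

*Proof.* We first show that
$$\deg(u'/u)\le b-a+2R_1\qquad\text{for nonzero }u,u'\in\Phi[a,b].\tag{5}$$
Let $u'/u$ have degree $\delta>0$. The field $\mathbb C(X)$ has dimension $\delta$ over $\mathbb C(u'/u)$. The span of $\mathcal O$ over this subfield is a field, so it is all of $\mathbb C(X)$. Hence $\Phi$ also spans $\mathbb C(X)$, and we can choose a basis $y_1,\dots,y_\delta$ in some $\Phi[-c,c]$.

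The $\delta(k+1)$ functions $u^{k-i}u'^{\,i}y_j$, $0\le i\le k$, are linearly independent over $\mathbb C$. By (4) they lie in a space of dimension $k(b-a+2R_1)+2c+1$. Letting $k\to\infty$ proves (5).

Put $F(n)=\operatorname{div}\varphi_n$. Applying (5) to $\varphi_m\varphi_n/\varphi_{m+n}$ gives
$$\|F(m)+F(n)-F(m+n)\|\le8R_1 .$$
We now use Hyers' argument for almost additive maps. The sequence $2^{-j}F(2^jn)$ is Cauchy in $\ell^1(X)$, and its limit lies within $8R_1$ of $F(n)$. The limit is additive in $n$, so it equals $nD$ for some $D$ of degree zero. Since $F(n)=\operatorname{div}e_n+\operatorname{div}d\varphi$, the required bound holds, and it determines $D$.

At a point outside $S$ all $e_n$ have nonnegative order. As $n$ takes both signs, the coefficient of $D$ there is zero. At $P\in S$ the pole orders in $\mathcal L$ are unbounded, so $\alpha_P\ne0$.

Finally, for $n>0$ we have $\deg(\varphi_n/\varphi_0)=n\|D\|/2+O(1)$, so (5) gives $\|D\|\le2$. The $n+1$ independent functions $\varphi_0,\dots,\varphi_n$ have poles bounded by one divisor of degree $n\|D\|/2+O(1)$. Hence $\|D\|\ge2$. ∎

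Thus the almost-grading determines the in-points, the out-points and all residues.

## 3. The torsion case and the separation times

Suppose that $pD=\operatorname{div}A$. Then $A$ has degree $p$, and
$$\omega=\frac1p\,\frac{dA}{A},\tag{6}$$
because the right side has the correct residues and imaginary periods. Conversely, (6) implies $pD=\operatorname{div}A$.

The time function $\operatorname{Re}\int\omega$ is $\frac1p\ln|A|$ up to a constant, so the strings are the curves $|A|=\text{const}$. They branch at the $2g-2+N$ critical points of $A$ outside $S$, counted with multiplicity. The separation time between two such points $z_1,z_2$ is
$$\Delta t=\frac1p\ln\left|\frac{A(z_2)}{A(z_1)}\right| .$$
For $p=2$ and $A=(\wp-\wp(1/2+q))^{-1}$ this is the formula of [5].

On a torus with three punctures and residues $1,-\frac12,-\frac12$, the divisor is torsion exactly when $Q_1+Q_2-2P$ has finite order. These configurations are dense among all triples. The symmetric ones of [5] satisfy $Q_1+Q_2=2P$.

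## 4. The Lie algebra of vector fields

Let $pD=\operatorname{div}A$. For $\lambda\in\mathbb Z$ let $\mathcal F$ be the space of meromorphic $\lambda$-forms holomorphic outside $S$. Let $\mathcal F_+$ be the subspace of forms holomorphic at $E$, and let $\mathcal L_+$ be the subspace of $\mathcal L$ of fields vanishing at $E$.

The map $A:X\setminus O\to\mathbb C$ is finite of degree $p$. Hence $\mathcal L_+$ and $\mathcal F_+$ are free $\mathbb C[A]$-modules of rank $p$. Inverting $A$ gives $\mathcal L$ and $\mathcal F$.

At $P\in E$ put $k_P=p\alpha_P$ and choose a coordinate $z$ with $A=z^{k_P}$. The quotients $\mathcal L_+/A\mathcal L_+$ and $\mathcal F_+/A\mathcal F_+$ have bases consisting of the jets
$$z^{\nu+1}\frac d{dz}\quad\text{and}\quad z^\nu(dz)^\lambda\qquad(P\in E,\ 0\le\nu<k_P),\tag{7}$$
each taken to be zero at the other in-points. After a constant change of basis, we have module bases $e_0,\dots,e_{p-1}$ and $f_0,\dots,f_{p-1}$ lifting (7) in the same order. We obtain vector space bases of $\mathcal L$ and $\mathcal F$ by setting
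$$e_{i+pk}=A^ke_i,\qquad f_{i+pk}=A^kf_i\qquad(0\le i<p,\ k\in\mathbb Z).\tag{8}$$

For $0\le i,j<p$ define finitely many constants by
$$\omega(e_i)\,e_j=\sum_ra^r_{ij}\,e_{i+j+r},\qquad [e_i,e_j]-(j-i)\,\omega(e_i)\,e_j=\sum_rb^r_{ij}\,e_{i+j+r}.$$

**Proposition 3.** *The basis $(e_n)$ is almost-graded of type $D$. For $m\equiv i$ and $n\equiv j$ modulo $p$,*
$$[e_m,e_n]=\sum_r\big((n-m)\,a^r_{ij}+b^r_{ij}\big)\,e_{m+n+r}.\tag{9}$$

*Proof.* By (6) we have $x(A^k)=pk\,\omega(x)A^k$. Also $\omega(e_i)e_j=\omega(e_j)e_i$. Hence
$$[A^ke_i,A^le_j]=A^{k+l}\big([e_i,e_j]+p(l-k)\,\omega(e_i)e_j\big).$$
Substituting $p(l-k)=(n-m)-(j-i)$ gives (9). The type is $D$ because $\operatorname{div}e_{i+pk}=pkD+\operatorname{div}e_i$. ∎

This proves $1\Rightarrow2$. The implication $2\Rightarrow3$ is immediate.

The proof works for any basis of $\mathcal L$ over $\mathbb C[A^{\pm1}]$. For example, on a torus with the single in-point $0$ one can take $d/dz$ times the functions
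$$1,\ \wp,\ \wp',\ \dots,\ \wp^{(p-3)},\ \wp^{(p-1)}.$$
Their pole orders $0,2,\dots,p-1,p+1$ are the least possible in their classes modulo $p$. They therefore form a $\mathbb C[A^{-1}]$-basis of the functions with a pole only at $0$. For $p=2$ the list is $1,\wp'$, and we recover the basis of [5] up to normalization.

## 5. Central extensions from $b$–$c$ systems

Vector fields act on $\mathcal F$ by the Lie derivative. Let $\mathcal F_-$ be the span of the $f_n$ with $n<0$. For $x\in\mathcal L$ the blocks $x_{+-}:\mathcal F_-\to\mathcal F_+$ and $x_{-+}:\mathcal F_+\to\mathcal F_-$ have finite rank. Up to the sign convention, normal ordering in the $b$–$c$ system of weights $(\lambda,1-\lambda)$ produces the cocycle [3, 11]
$$\chi(x,y)=\operatorname{tr}(x_{+-}y_{-+})-\operatorname{tr}(y_{+-}x_{-+}).\tag{10}$$
For $\lambda=-1$ this is formula (31) of [5]. Put $\gamma=6\lambda^2-6\lambda+1$.

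We identify $\mathcal F$ with $\mathbb C[A^{\pm1}]^p$ and evaluate (10) as is done for differential operators on the circle [12]. Suppose that
$$x(A^jv)=A^{j+r}\Big(\big(j+\tfrac{r+1}2\big)U+W\Big)v,\qquad v\in\mathbb C^p,\tag{11}$$
with constant matrices $U,W$. Let $y$ have the same form with data $r',U',W'$. Then $\chi(x,y)=0$ unless $r'=-r$.

For $r'=-r\le0$, the trace is the sum of $\operatorname{tr}\big((\xi U+W)(\xi U'+W')\big)$ over $\xi=j+\frac{r+1}2$, $-r\le j<0$. These $r$ values of $\xi$ have sum zero and sum of squares $(r^3-r)/12$. Thus
$$\chi(x,y)=\frac{r^3-r}{12}\operatorname{tr}(UU')+r\operatorname{tr}(WW').\tag{12}$$
By antisymmetry (12) holds for both signs of $r$.

Let $\sum_aU_i^aA^a$ and $\sum_aV_i^aA^a$ be the polynomial matrices whose $j$-th columns are the coordinates of $p\,\omega(e_i)f_j$ and of $e_i\cdot f_j$. Put
$$W_i^a(k)=V_i^a+\Big(\lambda k-\frac{k+a+1}2\Big)U_i^a.\tag{13}$$

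**Proposition 4.** *With $r=k+a$ in each summand,*
$$\chi(e_{i+pk},e_{j+pl})=\sum_{a+b=-k-l}\left\{\frac{r^3-r}{12}\operatorname{tr}\big(U_i^aU_j^b\big)+r\operatorname{tr}\big(W_i^a(k)W_j^b(l)\big)\right\}.\tag{14}$$
*This vanishes outside finitely many values of $k+l$. For each of these values it is a polynomial of degree at most three in $k$.*

*Proof.* The product rule gives
$$(A^ke_i)\cdot(A^lf_j)=A^{k+l}\big((l+\lambda k)\,p\,\omega(e_i)f_j+e_i\cdot f_j\big).$$
So $A^ke_i$ is a finite sum of operators (11) with data $k+a$, $U_i^a$, $W_i^a(k)$. Now apply (12). ∎

**Proposition 5.** *The algebra (9) with the cocycle (14) is the member $t=1$ of a family with structure constants in $\mathbb C[t]$. The member $t=0$ is a direct sum of $\#E$ Witt algebras, with the cocycle $-\frac\gamma6(\nu^3-\nu)\delta_{\nu+\nu'}^0$ on each summand.*

*Proof.* Give the monomials $z^{\nu+1}d/dz$ and $z^\nu(dz)^\lambda$ at $P$ the weight $\nu/k_P$. If $i$ corresponds to $(P,\nu)$ in (7), give $n=i+pk$ the label $(P,\nu+kk_P)$ and the weight $w(n)=k+\nu/k_P$. The labels run once through $E\times\mathbb Z$, and $n\ge0$ exactly when $w(n)\ge0$.

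In their expansions at $E$, the elements $e_n$ and $f_n$ equal the monomials of their label up to terms of weight at least $k+1>w(n)$. The local operations add weights. So if $m,n$ have labels $(P,\nu),(P',\nu')$, then
$$[e_m,e_n]=\delta_{PP'}(\nu'-\nu)\,e_{(P,\nu+\nu')}+\cdots,\qquad e_m\cdot f_n=\delta_{PP'}\big(\nu'+\lambda(\nu+1)\big)f_{(P,\nu+\nu')}+\cdots,$$
where the omitted basis elements have weight greater than $w(m)+w(n)$.

It follows that $\chi(e_m,e_n)=0$ for $w(m)+w(n)>0$. For $w(m)+w(n)=0$ only the displayed terms contribute. Formula (12) with $r=\nu$, $U=1$ and $W=(\lambda-\frac12)(\nu+1)$ then gives the stated value when $P=P'$, and the value is zero otherwise.

Now replace $e_n$ by $t^{-Kw(n)}e_n$, where $K$ is a common multiple of the $k_P$. The leading terms are unchanged, and all other terms acquire positive powers of $t$. ∎

This proves (c). For order two we can carry out the traces in every genus. Let $X$ be given by
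$$w^2=A\,H(A),\qquad H(A)=\sum_ah_aA^a,\quad h_0=1,$$
with $H$ squarefree of degree $2g+1$ (three punctures) or $2g$ (two punctures). The punctures are the zeros and poles of $A$. Put
$$\partial=2w\frac d{dA},\qquad A_{2k}=A^k,\qquad A_{2k+1}=A^kw,\qquad e_n=A_{n+1}\partial,\qquad f_n=A_n\Big(\frac{dA}{2w}\Big)^\lambda .$$

**Proposition 6.** *Let*
$$\Psi_{ab}(s)=\frac s6\Big[\gamma\,(s^2-1-3ab)+(\gamma-1)(a^2+a+b^2+b)\Big].$$
*Then $\chi(e_m,e_n)=0$ for odd $m+n$, and*
$$\chi(e_m,e_n)=\sum_ah_a\,\Psi_{aa}(n+a)\,\delta_{m+n}^{-2a}\qquad(m,n\text{ odd}),\tag{15}$$
$$\chi(e_m,e_n)=\sum_{a,b}h_ah_b\,\Psi_{ab}(n+a+b)\,\delta_{m+n}^{-2a-2b}\qquad(m,n\text{ even}).\tag{16}$$

*Proof.* We have $\partial A_n=nA_{n-1}$ for even $n$, and $\partial A_n=\sum_a(n+a)h_aA_{n-1+2a}$ for odd $n$. Put $\kappa=2\lambda-1$, so that $3\kappa^2=2\gamma+1$. Each $e_m$ acts as a sum of terms
$$f_{2j+\epsilon}\mapsto c\,(2j+r+1+W)\,f_{2(j+r)+\epsilon'}\qquad(\epsilon,\epsilon'\in\{0,1\})$$
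with the following data.

| field | $\epsilon\to\epsilon'$ | $c$ | $r$ | $W$ |
|---|---|---|---|---|
| $e_{2k-1}$ | $0\to1$ | $1$ | $k-1$ | $\kappa k$ |
| $e_{2k-1}$ | $1\to0$ | $h_a$ | $k+a$ | $\kappa k$ |
| $e_{2k}$ | $\epsilon\to\epsilon$ | $h_a$ | $k+a$ | $\kappa k+(1+a)(\lambda-1+\epsilon)$ |

By (12), two terms with opposite shifts and inverse transitions contribute $cc'\big((r^3-r)/3+rWW'\big)$. For odd $m+n$ there is no such pair. In the other cases put $s=(n-m)/2$.

Let $m,n$ be odd with $m+n=-2a$. The two pairs have $r=(-s\pm(1+a))/2$ and $4WW'=\kappa^2((1-a)^2-s^2)$. Their sum is
$$h_a\frac s{12}\Big[(3\kappa^2-1)s^2+4-3(1+a)^2-3\kappa^2(1-a)^2\Big]=h_a\Psi_{aa}(s).$$

Let $m,n$ be even with $m+n=-2a-2b$. Put $\mu=(a+b)/2$ and $\delta=(a-b)/2$. Then $r=\delta-s/2$ and
$$2\sum_\epsilon WW'=\kappa^2\big((1-\mu)^2-(s-\delta)^2\big)+(1+\mu)^2-\delta^2 .$$
Terms odd in $\delta$ cancel between $(a,b)$ and $(b,a)$. What remains is
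$$h_ah_b\frac s{12}\Big[(3\kappa^2-1)s^2+4-3(1+\mu)^2-3\kappa^2(1-\mu)^2+(15\kappa^2-9)\delta^2\Big]=h_ah_b\Psi_{ab}(s).\qquad∎$$

The case of [5] is $g=1$ and $\gamma=13$, with $h_0,\dots,h_3$ equal to the constants called $\lambda_4,\dots,\lambda_7$ there. Reading their $Q_{ij}$ as $\lambda_i\lambda_j$, formula (15) agrees with their (35).

Formula (16) has the same cubic terms as their (36), but most linear terms differ. For instance, the coefficient of $h_1$ is $\frac{13}3s^3+\frac{11}3s$, where [5] has $\frac{13}3s^3+\frac53s$. The cocycle identity for $e_{-1},e_1,e_{-2}$ decides between the two. Together with (15) it gives
$$2\chi(e_0,e_{-2})=-\chi(e_{-3},e_1)=-16h_1 .$$
This agrees with (16), whereas the printed formula gives $\chi(e_0,e_{-2})=-6h_1$.

## 6. Necessity of the torsion condition

Let $(e_n)$ again be any almost-graded basis, of type $D$. We first show that boundedly many structure constants near the index $n$ determine $\operatorname{div}e_n$.

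Consider the pairs $(x,\psi)$ with $x\in\operatorname{span}\{e_m:|m|\le R_1\}$ and $\psi\in\Phi[-R_1,R_1]$. They form a space of dimension $4R_1+2$. By (4), the map
$$T(n):\ (x,\psi)\longmapsto[x,e_n]+\psi e_n$$
takes values in $\operatorname{span}\{e_{n+l}:|l|\le2R_1\}$, which has dimension $4R_1+1$. Hence $T(n)$ has a nonzero kernel.

Every nonzero kernel vector has $x\ne0$. Writing its equation in a local coordinate gives
$$d\log\frac{e_n}{e_0}=\eta(x,\psi):=d\log\frac x{e_0}-\frac\psi x,\tag{17}$$
where $1/x$ is the differential dual to $x$. By Proposition 1, the entries of $T(n)$ are fixed polynomials in finitely many sequences $n\mapsto C_r(m,n+j)$.

Next we need the geometry of a tower (2). Put $y_n=(Y_1(n),\dots,Y_\ell(n))$. The recurrence defines a birational map $\sigma$ of the product of the general linear groups, with $\sigma(y_n)=y_{n+1}$. It is an open embedding on the set where all $M_i$ are regular and invertible.

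The Zariski closures of the tails of $(y_n)$ decrease, so they stabilize at a closed set $Z$. We discard the earlier terms. In each irreducible component of $Z$ the points of any tail are dense, and $\sigma$ permutes the components birationally. It does so transitively, since a cycle of components containing one $y_n$ contains all later ones. Fix a component $Z_0$ and $q\ge1$ such that $\tau=\sigma^q$ preserves $Z_0$.

The next proof adapts the torsor argument of Picard–Vessiot theory [13]. It uses the standard facts that connected linear algebraic groups over $\mathbb C$ are rational varieties, and that rational maps from such varieties to abelian varieties are constant.

**Proposition 7.** *If a rational map $\beta:Z_0\dashrightarrow J$ satisfies $\beta\circ\tau=\beta+d$ with $d\in J$, then $d$ has finite order.*

*Proof.* We use induction on $\ell$. For $\ell=0$ the set $Z_0$ is a point and $d=0$.

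Let $\pi$ forget the last matrix. The closures of the images of the components of $Z$ are permuted birationally and transitively, so they have equal dimension. They cover the closed set of the shorter tower. Thus $Z_0'=\overline{\pi(Z_0)}$ is a component of that set. Denote by $\tau'$ the map induced on it.

Let matrices act by right multiplication on the last factor, and let $G$ be the linear algebraic group of those $B$ with $ZB=Z$. Suppose that $y_nB\in Z$. Applying $\sigma$ repeatedly gives $y_{n'}B\in Z$ for all $n'\ge n$. Therefore $ZB\subset Z$, and equality holds because the descending chain $ZB^k$ stabilizes. So the fibre of $Z$ through $y_n$ is $y_nG$.

It follows that the general fibre of $Z_0\to Z_0'$ has dimension at most $\dim G$. The identity component $G^0$ preserves $Z_0$ and acts freely. Hence the general fibre is a finite union of $G^0$-orbits, and $\beta$ is constant on each of them.

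The closure of the image of $(\pi,\beta)$ in $Z_0'\times J$ is therefore generically finite over $Z_0'$, of some degree $k\ge1$. It is invariant under $(y',\xi)\mapsto(\tau'y',\xi+d)$. Summing the $k$ points of a general fibre defines a rational map $\beta':Z_0'\dashrightarrow J$ with $\beta'\circ\tau'=\beta'+kd$. By induction $kd$ has finite order. ∎

**Proposition 8.** *If all sequences $n\mapsto C_r(m,n)$ are iterated holonomic, then $D$ is torsion. If they are rational functions of $n$ on the residue classes modulo $q$, then $qD$ is principal.*

*Proof.* Choose one tower for the finitely many entries of $T(n)$. They are then the values at $y_n$ of rational functions on $Z_0$. This matrix has a nonzero kernel vector $(x,\psi)$ over $\mathbb C(Z_0)$.

On a smooth dense open set $\Omega\subset Z_0$, the matrix and the kernel vector are regular and the vector is nonzero. Since $x(y_n)\ne0$ for $y_n\in\Omega$, we may assume that $x(y)\neq0$ for all $y\in\Omega$. By (17), the algebraic family of differentials $\eta_y=\eta(x(y),\psi(y))$ satisfies
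$$\operatorname{res}_Q\eta_{y_n}=\operatorname{ord}_Qe_n-\operatorname{ord}_Qe_0\qquad(y_n\in\Omega,\ Q\in X).\tag{18}$$

Let $\Gamma\subset\Omega\times X$ consist of the pairs $(y,Q)$ such that $Q$ lies in $S$ or is a zero of $e_0$ or of $x(y)$. It contains all poles of the family. After shrinking $\Omega$, it is a finite unramified covering of $\Omega$, and the residue is a regular function on it.

On the components $\Omega\times\{P\}$ with $P\in S$, call this function $\rho_P$. On any other component it takes bounded integer values on a dense set, by (18) and Proposition 2. So it is a constant integer there. With these integers as multiplicities, the other components form an algebraic family of divisors of constant degree. Subtracting a fixed divisor, we obtain a morphism $\beta:\Omega\to J$ with
$$\beta(y_n)=[\Delta_n-\Delta]\qquad(y_n\in\Omega),$$
where $\Delta_n$ is the part of $\operatorname{div}e_n$ outside $S$ and $\Delta$ is fixed.

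The function $\rho_P\circ\tau-\rho_P$ also takes bounded integer values on a dense set. It is therefore an integer constant $c_P$. For each $L$, density provides an $n$ such that $y_n,y_{n+q},\dots,y_{n+Lq}$ all lie in $\Omega$. For this $n$,
$$Lc_P=\operatorname{ord}_Pe_{n+Lq}-\operatorname{ord}_Pe_n=Lq\,\alpha_P+O(1),$$
with a bound independent of $n$ and $L$. Hence $c_P=q\alpha_P$, and $qD$ is an integral divisor.

Whenever $y_n$ and $y_{n+q}$ lie in $\Omega$, we now have
$$\operatorname{div}(e_{n+q}/e_n)=qD+\Delta_{n+q}-\Delta_n .$$
By density, $\beta\circ\tau=\beta-[qD]$. Proposition 7 shows that $D$ is torsion.

For the second assertion use the tower with the single matrix
$$Y_1(n)=\begin{pmatrix}1&n\\0&1\end{pmatrix}\oplus\big(e^{2\pi in/q}\big).$$
Its closed set consists of $q$ lines, each preserved by $\sigma^q$. The map $\beta$ is constant on a line, so $[qD]=0$. ∎

This proves $3\Rightarrow1$ and the statement on the least period, and completes the proof of the Theorem.

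**Corollary.** *$\mathcal L$ has an almost-graded basis with iterated holonomic structure constants if and only if some meromorphic function has a divisor with support exactly $S$.*

For two punctures $P,Q$ this says that $P-Q$ has finite order in $J$. For a fixed surface of genus $g\ge1$, the admissible sets $S$ lie in a countable union of proper subvarieties of $X^N$.

The criterion is analogous to the Abel–Chebyshev theorem on periodic continued fractions. In that setting, Bombieri and Cohen [14] and Zannier [15] showed that heights grow quadratically in the non-torsion case. Their use of the Néron–Tate height carries over by means of $T(n)$. Write $\operatorname{ht}$ for the absolute logarithmic Weil height.

**Proposition 9.** *Let $X$, $S$ and the $e_n$ be defined over $\overline{\mathbb Q}$. Suppose that the class of $D$ in $J(\overline{\mathbb Q})\otimes\mathbb R$ is nonzero; for rational residues this means that $D$ is not torsion. Then there are $M$ and $c>0$ such that*
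$$H_n:=\max_{|m|,|j|\le M,\ |r|\le R}\operatorname{ht}C_r(m,n+j)\ \ge\ c\,n^2\qquad\text{for large }|n|.$$

*Proof.* Carry out the construction of $T(n)$ over $\overline{\mathbb Q}$, and take $M$ large enough to cover all its entries. Cramer's rule gives a kernel vector $(x_n,\psi_n)$ for which $x_n$ has projective height $O(H_n+1)$.

The variety of pairs $([x],Q)$ with $Q$ a zero of $x$, in the fixed linear system containing the $x_n$, is finite over the projective space of the $[x]$. The hyperplane class thus pulls back to an ample class, whose height dominates every other height [16]. So all zeros of $x_n$ have height $O(H_n+1)$.

By (17) and Proposition 2, the principal divisor $\operatorname{div}(e_n/e_0)$ differs from $nD$ by a divisor of bounded norm. This divisor is supported on a fixed finite set and the zeros of $x_n$. The Néron–Tate form $\hat h$ is positive definite on $J(\overline{\mathbb Q})\otimes\mathbb R$ and differs boundedly from a Weil height [16]. The triangle inequality for $\hat h^{1/2}$ now gives $n^2\hat h(D)=O(H_n+1)$, with $\hat h(D)>0$. ∎

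In the torsion case, by contrast, the basis (8) chosen over $\overline{\mathbb Q}$ has $H_n=O(\log|n|)$.
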